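\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}[section]
\newcommand{\cP}{\mathcal{P}}

\title{Sharp bounds for independent and rainbow arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon, Fox and Sudakov showed that a graph on $[n]$ with fewer than $\varepsilon n^2/(k^2\log k)$ edges has an independent $k$-term arithmetic progression, and Geneson recently proved that the logarithm is needed in general. We replace $\log k$ by $\log\log k$, with the best possible constant, when $n\ge k^{\log\log k}$ and the graph splits into $k^{O(1)}$ cliques and complete bipartite graphs. This determines the sub-Ramsey number of Alon, Caro and Tuza asymptotically for large color classes: $sr(m,k)=(6e^{\gamma}/\pi^2+o(1))\,mk^2\log\log k$ as $k\to\infty$, uniformly for $m\ge k^{\log\log k}$.
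\end{abstract}

\section{Introduction}

We study two related questions on the border of extremal graph theory and Ramsey theory. How many edges does a graph on $[n]=\{1,\dots,n\}$ need in order to have an edge inside every $k$-term arithmetic progression? And how long an interval can be colored, using no color too often, so that every such progression repeats a color?

A progression is \emph{independent} in a graph if it spans no edge. Conlon, Fox and Sudakov \cite[Theorem 2.2]{CFS} proved that, for some absolute $\varepsilon>0$, a graph on $[n]$ with fewer than $\varepsilon n^2/(k^2\log k)$ edges has an independent $k$-term progression. Their first application was to colorings. Call a coloring \emph{$m$-bounded} if each color is used at most $m$ times, and call a progression \emph{rainbow} if its terms have distinct colors. The \emph{sub-Ramsey number} $sr(m,k)$ is the least $n$ for which every $m$-bounded coloring of $[n]$ has a rainbow $k$-term progression. Alon, Caro and Tuza \cite{ACT} gave the first estimates for this function in 1989. For large $m$, the best known bounds are
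\[c\,mk^2\le sr(m,k)\le C\,mk^2\log k,\]
due to Fox, Jungi\'c and Radoi\v ci\'c \cite{FJR} and to Conlon, Fox and Sudakov \cite{CFS}, respectively.

Geneson \cite{Gen} recently disproved a conjecture of Jungi\'c et al.\ \cite{JLMNR} by coloring an interval of length $ck^2\log k$, with classes of size four, so that no $k$-term progression is rainbow. Hence the theorem of \cite{CFS} cannot be improved for all graphs, and the upper bound above has the right order for each fixed $m\ge4$. We show that, for large $m$, neither bound has the right order.

Say that a graph has \emph{complexity at most $t$} if its edges can be partitioned into at most $t$ cliques and complete bipartite graphs. For example, a blow-up of a graph on $t$ vertices has complexity at most $t^2$. Throughout, $\gamma$ is the Euler--Mascheroni constant.

\begin{theorem}\label{thm:main}
For all $C,\varepsilon>0$, there are $k_0$ and $C'$ such that the following holds for $k\ge k_0$. A graph $G$ on $[n]$ of complexity at most $k^C$ contains an independent $k$-term arithmetic progression if either
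\begin{itemize}
\item[(a)] $n\ge k^{\log\log k}$ and $\displaystyle e(G)\le\Big(\frac{\pi^2e^{-\gamma}}{12}-\varepsilon\Big)\frac{n^2}{k^2\log\log k}$, or
\item[(b)] $n\ge k^{C'}$ and $\displaystyle e(G)\le\frac{n^2}{k^2(\log k)^{\varepsilon}}$.
\end{itemize}
\end{theorem}

The constant in (a) is best possible for every $C\ge3$, because of the next result.

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$, if $k$ and $m$ are sufficiently large in terms of $\varepsilon$, then
\[sr(m,k)\ge\Big(\frac{6e^{\gamma}}{\pi^2}-\varepsilon\Big)mk^2\log\log k.\]
\end{theorem}

\begin{corollary}\label{cor:sr}
As $k\to\infty$, uniformly for $m\ge k^{\log\log k}$,
\[sr(m,k)=\Big(\frac{6e^{\gamma}}{\pi^2}+o(1)\Big)mk^2\log\log k.\]
Moreover, for every $\varepsilon>0$, there is $C'$ such that $sr(m,k)\le mk^2(\log k)^{\varepsilon}$ whenever $k$ is sufficiently large and $m\ge k^{C'}$.
\end{corollary}

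In Section~\ref{sec:ind}, we derive Theorem~\ref{thm:main} from an estimate on the differences between two dense sets of integers, deduce Corollary~\ref{cor:sr} and discuss the range of $m$ that remains open. The estimate is proved in Section~\ref{sec:smooth}. Section~\ref{sec:color}, which can be read on its own, contains the construction behind Theorem~\ref{thm:lower}.

Logarithms are natural, and we write $L=\log\log k$. We always take $k$ to be large. Asymptotic notation refers to $k\to\infty$, may depend on parameters that have been declared fixed, and is uniform in everything else.

\section{Independent arithmetic progressions}\label{sec:ind}

The \emph{$y$-smooth part} of a non-zero integer $h$ is its largest divisor with no prime factor above $y$. We write $s(h)$ for the $k$-smooth part and call $h$ \emph{rough} if $s(h)=1$. As in \cite{CFS}, we look for a progression whose common difference is rough. The following count combines the fundamental lemma of sieve theory \cite[Theorem 2.5]{HR} with Mertens' theorem.

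\begin{lemma}\label{lem:rough}
For every $\varepsilon>0$, there is $u$ such that, if $k$ is sufficiently large and $x\ge k^u$, then the number of rough integers in $[1,x]$ is within a factor $1\pm\varepsilon$ of $e^{-\gamma}x/\log k$.
\end{lemma}

In an arbitrary graph, every edge might lie in a progression with a large rough difference. Our gain comes from showing that most edges of a large complete bipartite graph do not.

\begin{proposition}\label{prop:key}
Fix $C,K\ge1$ and $\varepsilon>0$. Let $A,B\subseteq[n]$ be disjoint, let $J>0$, and let $X$ be the number of $(a,b)\in A\times B$ with $J\le s(a-b)\le\min(KJ,k)$.
\begin{itemize}
\item[(a)] If $n\ge k^L$, then $X\le(1+o(1))\frac{L}{\log k}|A||B|+n^2/k^C$.
\item[(b)] There is $C'=C'(C,\varepsilon)$ such that, if $n\ge k^{C'}$, then $X\le(\log k)^{\varepsilon-1}|A||B|+n^2/k^C$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
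Suppose that $G$ has no independent $k$-term progression. Let $N=n/k$ and fix $K\ge2$. Call an edge $ab$ \emph{useful} if $s(a-b)\le k$ and $N/K\le|a-b|/s(a-b)\le N$. Let $Y$ be the number of useful edges.

If $d\in[N/K,N]$ is rough, then each residue class modulo $d$ in $[n]$ contains $\lfloor N/d\rfloor$ disjoint $k$-term progressions of difference $d$. Each of these spans an edge $ab$ with $|a-b|=jd$ for some $j<k$. Since $j=s(a-b)$, the edge is useful and determines $d$. Therefore,
\begin{equation}\label{eq:Ylower}
Y\ge\sum_{\substack{N/K\le d\le N\\ d\text{ rough}}}d\lfloor N/d\rfloor .
\end{equation}

For an upper bound, split $[n]$ into $O(k)$ intervals of length at most $N/2K$. Every useful edge joins two different intervals. If $\Delta\ge N/K$ is the length of the shortest useful edge between two given intervals, then all useful edges between them have length in $[\Delta,2\Delta]$, and so satisfy $\Delta/N\le s(a-b)\le2K\Delta/N$. The edges of $G$ between the two intervals split into at most $2k^C$ sets of the form $A\times B$. We apply Proposition~\ref{prop:key} to each such set, with $C+5$, $2K$ and $\varepsilon/2$ in place of $C$, $K$ and $\varepsilon$. The error terms sum to $O(n^2/k^3)=o(N^2/\log k)$.

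In case (a), Lemma~\ref{lem:rough}, partial summation and \eqref{eq:Ylower} now give
\[\Big(\int_{1/K}^1x\lfloor1/x\rfloor\,dx-o(1)\Big)\frac{e^{-\gamma}N^2}{\log k}\le(1+o(1))\frac{L}{\log k}\,e(G).\]
Since $\int_0^1x\lfloor1/x\rfloor\,dx=\sum_{i\ge1}1/(2i^2)=\pi^2/12$, this contradicts the bound on $e(G)$ once $K$ is large. In case (b), take $K=2$. For large $C'$, the right-hand side of \eqref{eq:Ylower} is at least $N^2/(20\log k)$. Hence $e(G)\ge(1/20-o(1))N^2/(\log k)^{\varepsilon/2}$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sr}]
Take an $m$-bounded coloring of $[n]$ with no rainbow $k$-term progression, where $n\le mk^2\log k$. Merge color classes of size at most $m/2$, two at a time, until at most one is left. This creates no rainbow progression and leaves at most $2n/m+1\le k^3$ classes. Joining integers of the same color gives a graph of complexity at most $k^3$, with fewer than $nm/2$ edges and no independent $k$-term progression. For $n=\lfloor(6e^\gamma/\pi^2+\varepsilon)mk^2L\rfloor$ with $m\ge k^L$, this contradicts Theorem~\ref{thm:main}(a). For $n=\lfloor mk^2(\log k)^\varepsilon\rfloor$ with $\varepsilon\le1$ and $m\ge k^{C'}$, it contradicts Theorem~\ref{thm:main}(b). The lower bound is Theorem~\ref{thm:lower}.
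\end{proof}

The same passage from colorings to graphs, applied to the colorings given by Theorem~\ref{thm:lower}, shows that the constant in Theorem~\ref{thm:main}(a) is sharp for every $n\ge k^L$.

We have not determined the order of $sr(m,k)$ for all $m$. The ratio $sr(m,k)/mk^2$ has order $\log k$ for fixed $m\ge4$ and order $\log\log k$ for $m\ge k^L$, and we do not know where the change occurs.

\begin{question}
Does the asymptotic formula in Corollary~\ref{cor:sr} hold for $m\ge k^C$, or even for $m\ge(\log k)^C$, where $C$ is an absolute constant?
\end{question}

For $m$ a small power of $k$, our approach would need to rule out sets $A,B\subseteq[n]$ of size $n^c$, with $c$ small, for which all differences $a-b$ are prime. The large sieve does this only for $c>1/2$.

\section{Smooth parts of differences}\label{sec:smooth}

A factor of $\log\log k$ is to be expected in Proposition~\ref{prop:key}. Sets of density $k^{-O(1)}$ can occupy different residue classes modulo every prime up to $\log k$, which makes their differences more likely to be rough. Mallesham \cite{Mal} proved a related bound for the number of primes in a sumset, up to a constant factor and for sets of density at least about $1/\log n$.

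Our proof has three steps. We pass to progressions on which $A$ is well spread, use high moments to show that $a-b$ is then divisible by large primes at about the expected rate, and finally apply Selberg's sieve. The first two steps are in the spirit of the arithmetic level-$d$ inequality of Green and Sawhney \cite{GS} and the moment estimates of Montgomery and Vaughan \cite{MV}.

Fix $C_0\ge1$ and let $t=k^{C_0}$. We treat two choices of parameters together, one for each part of the proposition:
\begin{itemize}
\item[(a)] $y=\log k$, $\ \eta=8C_0/L$ and $\delta=(\log L)/(6L)$;
\item[(b)] $y=\log^2k$, $\ \eta\in(0,1/48]$ is fixed and $\delta=1/12$.
\end{itemize}
Put $D=t^{1/\eta}$ and assume that $n\ge D^8$. In case (a), this says that $n\ge k^L$. In both cases,
\begin{equation}\label{eq:par}
4\eta\le\delta\le\frac1{12},\qquad y^\delta\to\infty,\qquad\frac{\log D}{\log y}=O(y),\qquad\frac{\log D}{\log y}\sum_{p>y}p^{6\delta-2}=O(1),
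\end{equation}
where the last estimate uses $\sum_{p>y}p^{6\delta-2}=O(y^{6\delta-1}/\log y)$. Here and below, $p$ denotes a prime.

A product $A\times B$ of disjoint subsets of $[n]$ is \emph{good}, with modulus $q\le D^2$, if
\begin{itemize}
\item each of $A$ and $B$ lies in a single residue class modulo $q$;
\item for each $u\le D$, no residue class modulo $qu$ contains more than $u^{\eta-1}|A|$ elements of $A$;
\item $|B|\ge n/(qt)$.
\end{itemize}

\begin{lemma}\label{lem:good}
If $A,B\subseteq[n]$ are disjoint, then all but at most $2n^2/t$ elements of $A\times B$ can be partitioned into good products.
\end{lemma}

\begin{proof}
Suppose that $|A|\ge n/t$. Among all $q\le n$ and all intersections $A'$ of $A$ with a residue class modulo $q$, choose one maximizing $q^{1-\eta}|A'|$. Comparing with $q=1$ gives $n/t\le q^{1-\eta}\cdot2n/q$, so $q\le(2t)^{1/\eta}\le D^2$. Comparing with $qu\le n$ shows that $A'$ satisfies the second condition. Remove $A'$ and repeat until fewer than $n/t$ elements remain. For each $A'$, split $B$ into residue classes modulo the corresponding $q$ and discard those with fewer than $n/(qt)$ elements. We lose at most $n^2/t$ pairs in each of the two stages.
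\end{proof}

For the next two lemmas, let $A\times B$ be good with modulus $q$, and let $(a,b)$ be a uniformly random element of it. The number $g=\gcd(a-b,q)$ does not depend on $(a,b)$, and $h=(a-b)/g$ is coprime to $q'=q/g$. Increasing $a$ by $q$ increases $h$ by $q'$. Thus, if $u$ is coprime to $q'$, then, for each integer $b$ in the class of $B$, the condition $u\mid h$ confines $a$ to one residue class modulo $qu$. In particular,
\begin{equation}\label{eq:spread}
\mathbb P[u\mid h]\le u^{\eta-1}\qquad\text{for all }u\le D.
\end{equation}

Let $\cP$ be the set of primes in $(y,k]$ not dividing $q'$. A \emph{$\cP$-number} is a positive integer whose prime factors all lie in $\cP$. Write $\nu(u)$ for the number of prime factors of $u$, counted with multiplicity. For a $\cP$-number $u$, we have $\nu(u)\le\log u/\log y$, so \eqref{eq:par} gives
\begin{equation}\label{eq:absorb}
32^{\nu(u)}\le u^{\delta/2}.
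\end{equation}

\begin{lemma}\label{lem:equi}
There are real numbers $c(u)$, indexed by the $\cP$-numbers $u\le D$, such that $c(1)=1$,
\[\mathbb P[d\mid h]=\frac1d\sum_{u\mid d}c(u)\quad\text{for all $\cP$-numbers }d\le D,\qquad\text{and}\qquad\sum_{1<u\le D}|c(u)|u^{\delta-1}=o(1).\]
\end{lemma}

\begin{proof}
Write the elements of $B$ as $b_0+qx$, where $x$ lies in an interval $I$ of $\lceil n/q\rceil\ge D^6$ integers. The values of $x$ which occur form a set $I'\subseteq I$ with $|I'|\ge|I|/2t$. For a $\cP$-number $u\le D$ and an integer $x$, let
\[f_u(x)=u\cdot\mathbb P_{a\in A}\big[u\mid(a-b_0-qx)/g\big],\qquad F_u=\sum_{v\mid u}\mu(u/v)f_v,\]
and let $c(u)$ be the average of $F_u$ over $I'$. The formula for $\mathbb P[d\mid h]$ follows by M\"obius inversion. The functions $f_u$ and $F_u$ have period $u$. Since $0\le f_u\le u^\eta$, we have $|F_u|\le2^{\nu(u)}u^\eta\le u^\delta$.

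If $v\mid u$, then averaging $f_u$ over the residues modulo $u$ which are congruent to $x$ modulo $v$ gives $f_v(x)$. It follows that $F_{u_1}\cdots F_{u_r}$ has mean zero over a period whenever some prime $p$ divides exactly one of the $u_i$, say $u_1$. Indeed, by the Chinese remainder theorem, we may average first over the residue of $x$ modulo the power of $p$ in $u_1$. This replaces each $f_v$ in $F_{u_1}$ by $f_{v'}$, where $v'$ is $v$ with all factors of $p$ removed, and the resulting terms cancel.

Take $y<Q\le D$ and let $r$ be the least even integer with $r\ge\log D/\log Q$. Then $t^{1/r}\le Q^\eta$, $Q^r\le D^3$ and $r=O(\log D/\log y)$. Put
\[\Psi=\sum_{\sqrt Q<u\le Q}\operatorname{sgn}(c(u))\,u^{2\delta-1}F_u\]
and $w_p=\sum_{i\ge1}p^{i(3\delta-1)}\le2p^{3\delta-1}$. When we expand $\Psi^r$, only tuples in which no prime divides exactly one $u_i$ contribute to the mean. The mean of $\Psi^r$ over a period is therefore at most
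\[\prod_{p\in\cP}\big((1+w_p)^r-rw_p\big)\le\exp\Big(r^2\sum_{p>y}w_p^2\Big)=e^{O(r)},\]
where we used the inequality $e^x-x\le e^{x^2}$ and then \eqref{eq:par}. The expansion has at most $Q^r$ terms, each bounded by $1$ and with period at most $Q^r$. So the average of $\Psi^r$ over $I$ differs from its mean by at most $2Q^{2r}/|I|\le2$. By H\"older's inequality,
\[\sum_{\sqrt Q<u\le Q}|c(u)|u^{2\delta-1}=\mathbb E_{x\in I'}\Psi(x)\le\big(2t\,\mathbb E_{x\in I}\Psi(x)^r\big)^{1/r}=O(Q^\eta).\]
This range of $u$ thus contributes $O(Q^{\eta-\delta/2})=O(Q^{-\delta/4})$ to the sum in the lemma. Every $\cP$-number other than $1$ exceeds $y$. Summing over those $Q=D^{1/2^i}$ which exceed $y$ gives $O(y^{-\delta/4})=o(1)$.
\end{proof}

Let $\sigma(h)$ be the largest $\cP$-number dividing $h$. For $K\ge1$, let $S(K)$ be the supremum over $J>0$ of $\sum1/s$, the sum being over the integers $s\in[J,KJ]$ with no prime factor up to $y$. Clearly, $S(K)\le1+\log K$. Moreover, $S(K)=1$ if $K$ is fixed and $k$ is large. To see this, note that if $1\in[J,KJ]$, then $s=1$ is the only term. Otherwise, a non-empty sum has $J\ge y/K$, and, for any fixed $w$, it is at most $K\varphi(w!)/w!+w!K/y$. This is less than $1$ for a suitable $w$.

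\begin{lemma}\label{lem:sieve}
Uniformly for $J>0$ and $K\ge1$,
\[\mathbb P\big[J\le\sigma(h)\le\min(KJ,k)\big]\le(1+o(1))\frac{S(K)}{1-6\eta}\cdot\frac{\log y}{\log k}.\]
\end{lemma}

\begin{proof}
We use Selberg's weights, expanded in Ramanujan sums as in \cite{RR}. Let $\mathcal D$ be the set of squarefree $\cP$-numbers up to $D^{1/3}$, and let $H=\sum_{d\in\mathcal D}1/\varphi(d)$ and $V=\prod_{p\in\cP}(1-1/p)$. Form a random product $d$ by including each $p\in\cP$ independently with probability $1/p$. Then $\mathbb P[d\in\mathcal D]=VH$ and $\mathbb E\log d\le2\log k$, so $VH\ge1-6\eta$ by Markov's inequality. By \eqref{eq:par}, $q$ has $O(y)$ prime factors above $y$. The sum of their reciprocals is at most $\sum_{y<p\le yL}1/p+O(1/L)=o(1)$. Mertens' theorem now gives
\begin{equation}\label{eq:H}
\frac1H\le\frac{V}{1-6\eta}\le\frac{1+o(1)}{1-6\eta}\cdot\frac{\log y}{\log k}.
\end{equation}

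Let $\psi_p(x)$ be $-1$ if $p\mid x$ and $1/(p-1)$ otherwise. Put $\psi_d=\prod_{p\mid d}\psi_p$ and $\theta=(H^{-1}\sum_{d\in\mathcal D}\psi_d)^2$. Then $\theta\ge0$, and $\theta(x)=1$ if $x$ has no prime factor in $\cP$. For a periodic function $\Phi$, write $\langle\Phi\rangle_v$ for its mean over the multiples of $v$. The $\psi_d$ are orthogonal, with mean square $1/\varphi(d)$. For a $\cP$-number $v$, we have
\[\sum_{d\in\mathcal D}\psi_d(vx)=\sum_{\substack{d\in\mathcal D\\ \gcd(d,v)=1}}\Big(\sum_{d'\mid v,\ dd'\in\mathcal D}\mu(d')\Big)\psi_d(x),\]
and hence $\langle\theta\rangle_v\le4^{\nu(v)}/H$.

Let $\mathcal S$ be the set of $\cP$-numbers in $[J,\min(KJ,k)]$ and define
\[\Phi(x)=\sum_{s\in\mathcal S,\ s\mid x}\theta(x/s).\]
This function is non-negative, and it is at least $1$ when $\sigma(x)\in\mathcal S$. It has the form $\Phi(x)=\sum_{d\mid x}\alpha_d$, with $\alpha_d$ supported on $\cP$-numbers $d\le kD^{2/3}\le D$. Grouping the $s$ according to $\gcd(s,v)$, which takes at most $2^{\nu(v)}$ values, we get
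\[0\le\langle\Phi\rangle_v=\sum_{s\in\mathcal S}\frac{\gcd(s,v)}{s}\langle\theta\rangle_{v/\gcd(s,v)}\le8^{\nu(v)}\frac{S(K)}H.\]
Put $T(u)=\sum_{d:\,u\mid d}\alpha_d/d$. Then $\langle\Phi\rangle_v=\sum_d\alpha_d\gcd(d,v)/d=\sum_{u\mid v}\varphi(u)T(u)$. By M\"obius inversion and \eqref{eq:absorb},
\[|T(u)|\le\frac{16^{\nu(u)}}{\varphi(u)}\cdot\frac{S(K)}H\le\frac{32^{\nu(u)}}{u}\cdot\frac{S(K)}H\le u^{\delta-1}\frac{S(K)}H.\]
Lemma~\ref{lem:equi} therefore gives $\mathbb E\,\Phi(h)=\sum_uc(u)T(u)\le(1+o(1))S(K)/H$, and the result follows from \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
For (a), take $C_0=C+8$. The product $M$ of the primes up to $y=\log k$ is at most $4^y\le k^2$. Whether $a-b$ has a given $y$-smooth part $s_0$ depends only on the residues of $a$ and $b$ modulo $s_0M$. So the pairs for which this part is at most $k$, which include all those counted by $X$, can be partitioned into at most $k^7$ products, on each of which the $y$-smooth part is constant. Apply Lemma~\ref{lem:good} to each of these, losing at most $2k^7n^2/t\le n^2/k^C$ pairs in all. On each resulting good product, $s(a-b)$ is a constant multiple of $\sigma(h)$, because $h$ is coprime to $q'$. Since $S(K)=1$, $\eta=o(1)$ and $\log y=L$, Lemma~\ref{lem:sieve} gives the required bound.

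For (b), take $C_0=C+1$, $\eta=\min(\varepsilon/7,1/48)$ and $C'=8C_0/\eta$, and apply Lemma~\ref{lem:good} directly. On a good product, $s(a-b)=s(g)h_0\sigma(h)$, where $h_0$ is the $y$-smooth part of $h$. Let $Z=\exp(y^{3\eta})$. If $h_0>Z$, then $h_0$ has a divisor in $(Z,Zy]$, and $Zy\le D$. By \eqref{eq:spread}, this has probability at most
\[Z^{-\eta}\prod_{p\le y}(1-p^{2\eta-1})^{-1}\le\exp\big(-\eta y^{3\eta}+O(y^{2\eta}\log y)\big)\le\frac1{\log k}.\]
For the remaining pairs counted by $X$, the number $\sigma(h)$ is at most $k$ and lies in a fixed interval whose endpoints have ratio $KZ$. By Lemma~\ref{lem:sieve}, this has probability $O(L\log Z/\log k)=O(L(\log k)^{6\eta-1})$. The two probabilities sum to at most $(\log k)^{\varepsilon-1}$.
\end{proof}

\section{Colorings with no rainbow progression}\label{sec:color}

To match the bound of Section~\ref{sec:ind}, almost every pair of integers with the same color has to be put to use. We first achieve this for lines in a grid, then for short ranges of differences in an interval, and finally pack such intervals into $[n]$. As in Geneson's construction \cite{Gen}, one monochromatic pair will serve several differences dividing its length. Here only the primes below $\log k$ are used for this purpose, which allows the color classes to be arbitrarily large.

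The grid coloring adapts Wilson's method for building difference families and relies on his lemma.

\begin{lemma}[Wilson \cite{Wil}]\label{lem:wilson}
Given $q$ and $w$, the following holds for all sufficiently large primes $p\equiv1\pmod q$. If, for all $0\le a<a'<w$, we prescribe a coset $C_{aa'}$ of the subgroup of index $q$ in $\mathbb F_p^*$, then there are $\beta_0,\dots,\beta_{w-1}\in\mathbb F_p$ with $\beta_{a'}-\beta_a\in C_{aa'}$ for all $a<a'$.
\end{lemma}

\begin{lemma}\label{lem:grid}
For every $\varepsilon>0$, there are positive integers $U$ and $P$ such that, for all sufficiently large $m$, the grid $\{0,\dots,U-1\}\times\mathbb Z$ has an $m$-bounded coloring $\chi$ with the following properties.
\begin{itemize}
\item[(i)] For all integers $\theta$ and $0\le\tau\le(1-\varepsilon)Um/2$, the line $\{(i,\theta+i\tau):0\le i<U\}$ contains two points of the same color.
\item[(ii)] Each column $\{i\}\times\mathbb Z$ splits into intervals of length at least $m$, on each of which $\chi$ has period $P$.
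\end{itemize}
\end{lemma}

\begin{proof}
Choose in turn a large integer $w$, a large multiple $E$ of $W=w!$, a large integer $V$, and a large prime $p\equiv1\pmod q$, where $q=\binom w2E^2$. Let $H$ be the subgroup of index $q$ in $\mathbb F_p^*$ and let $H_0=H\cup\{0\}$. Put
\[U_0=(E+1)(V+2E+1)W|H_0|,\qquad j=U_0V,\qquad U=wj,\qquad P=jWp.\]
Let $b$ be the largest multiple of $Wp$ with $w(E+1)b/(Wp)\le m$, and let $\ell=jb$. We first color the columns $aj+u$, with $0\le a<w$ and $0\le u<U_0$, so as to deal with all slopes $\tau\in[0,Vb]$.

A \emph{label} is a tuple $(a,a',x,x',f)$, where $0\le a<a'<w$ and, writing $g=a'-a$, we have $x,x'\in\mathbb Z_E$, $x\equiv x'\pmod g$ and $0\le f<g$. Each pair $a<a'$ occurs in $E^2$ labels, so we may fix a bijection between the labels and the cosets of $H$.

A \emph{unit} is a tuple $(\alpha,\nu,t,\lambda)$ with $\lambda\in H_0$ and with $\alpha,\nu,t$ integers satisfying $-E\le\nu\le V+E$ and $0\le t<W$. By Lemma~\ref{lem:wilson}, for each $(\alpha,\nu,t)$ we may choose $\beta_0,\dots,\beta_{w-1}$ so that, for all $a<a'$, the element $(\beta_{a'}-\beta_a)/g$ lies in the coset with label
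\begin{equation}\label{eq:label}
\big(a,\ a',\ (\alpha+a\nu)\bmod E,\ (\alpha+a'\nu)\bmod E,\ \lfloor tg/W\rfloor\big).
\end{equation}
Number the $U_0$ possible values of $(\alpha\bmod(E+1),\nu,t,\lambda)$ by $u=0,\dots,U_0-1$. For each $a$, a unit with number $u$ occupies the segment
\[\{aj+u\}\times\big[(\alpha+a\nu)\ell,\ (\alpha+a\nu+E+1)\ell\big).\]
These segments tile the columns in question. Each unit has its own palette $\mathbb Z_P$ and gives the point $(aj+u,z)$ the color $z-jc_a$, where $c_a\equiv at\pmod W$ and $c_a\equiv\lambda\beta_a\pmod p$. Each color is used $w(E+1)\ell/P\le m$ times, and each segment has length at least $m$.

Consider a line with $0\le\tau\le Vb$. Choose a label $(a,a',x,x',f)$ whose coset contains $\tau\bmod p$, taking any label if $p\mid\tau$. Choose $t\in[fW/g,(f+1)W/g)$ with $t\equiv\tau\pmod{W/g}$. Let $X\equiv x$ and $X'\equiv x'\pmod E$ be the largest such integers with $X\ell\le\theta+aj\tau$ and $X'\ell\le\theta+a'j\tau$. Then $\nu=(X'-X)/g$ is an integer with $|\nu-\tau/b|<E$. Put $\alpha=X-a\nu$. For this $(\alpha,\nu,t)$, the label \eqref{eq:label} is the one we chose, so there is $\lambda\in H_0$ with $g\tau\equiv\lambda(\beta_{a'}-\beta_a)\pmod p$.

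Let $u$ be the number of the unit $(\alpha,\nu,t,\lambda)$. Since $0\le u\tau<U_0Vb=\ell$, the line meets the segments of this unit in columns $aj+u$ and $a'j+u$. The heights of the two points differ by $gj\tau$, and $g\tau\equiv c_{a'}-c_a$ modulo both $W$ and $p$. Hence they have the same color.

We now fill the grid with $V$ sheared copies of this coloring, using disjoint sets of colors. For $0\le v<V$, copy $v$ is the image under $(i,z)\mapsto(i+vU_0,z+vVbi)$, and it deals with the slopes in $[vVb,(v+1)Vb]$. So all slopes in $[0,V^2b]$ are covered. Finally, as $m\to\infty$,
\[\frac{V^2b}{Um/2}\to\frac{w-1}{w}\cdot\frac{E^2}{(E+1)^2}\cdot\frac{V}{V+2E+1}\cdot\frac{p}{q|H_0|},\]
which exceeds $1-\varepsilon$ for a suitable choice of $w,E,V$ and $p$.
\end{proof}

For the rest of the section, fix a small $\varepsilon>0$, take $U$, $P$ and $\chi$ from Lemma~\ref{lem:grid}, and fix an odd integer $K>1/\varepsilon$. The constants in expressions $O(\varepsilon)$ will be absolute. Put
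\[T=\lfloor(1-\varepsilon)Um/2\rfloor,\qquad M=(K-1)T,\qquad\Lambda_1=\lceil mk^{1/30}\rceil,\qquad\Lambda_0=\lceil mk^{1/10}\rceil.\]
Let $y=(\log k)/L$ and let $\rho$ be the least common multiple of the positive integers up to $y$. Then $\rho=k^{o(1)}$ and $\varphi(\rho)/\rho=(1+o(1))e^{-\gamma}/L$. Write $R(r_0)=\{r_0+\rho\tau:0\le\tau<M\}$.

The next lemma handles all differences in $R(r_0)$ at once. It also leaves gaps, which we will use for small differences.

\begin{lemma}\label{lem:interval}
For every integer $r_0\ge\Lambda_1$, an interval of length $UKr_0+\Lambda_0$ has an $m$-bounded partial coloring with the following properties.
\begin{itemize}
\item[(i)] For each $r\in R(r_0)$, every residue class modulo $r$ contains two points of the same color.
\item[(ii)] The colored points form intervals of length at least $m$, called strips. Each strip splits into intervals on which the coloring has period $K\rho P$, all but the first and last having length at least $m$.
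\item[(iii)] The colored points can be covered by intervals of length at most $UK\Lambda_0$, each followed by at least $\Lambda_0/5K$ uncolored points.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F\ge1$ be the least power of $2$ with $\Lambda:=r_0/F\le\Lambda_0$, and let $\Lambda'=\Lambda K/(K-1)$. For $0\le i<U$ and $0\le\sigma<(K-1)F$, define the strip
\[I_{i,\sigma}=\mathbb Z\cap\big(iKr_0+\sigma\Lambda'+[0,\Lambda+\Lambda/2K)\big).\]
The strips start at consecutive multiples of $\Lambda'$, lie in $[0,UKr_0)$, and are separated by gaps of length at least $\Lambda/2K$. We leave everything else uncolored. Property (iii) follows from these gaps if $r_0>\Lambda_0$, and from the last $\Lambda_0$ points otherwise.

For $x\in I_{i,\sigma}$, write $x-iKr_0=c+K\rho z$ with $0\le c<K\rho$, and let $v\in\{0,\dots,K-2\}$ be the residue of $\sigma$ modulo $K-1$. Give $x$ the color $(\sigma,c,\chi(i,z-ivT))$. This coloring is $m$-bounded and satisfies (ii).

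For (i), let $r=r_0+\rho\tau$ with $vT\le\tau<(v+1)T$. A given residue class modulo $r$ has an element $\xi_0\in[v\Lambda',v\Lambda'+r)$. Choose an integer $0\le f<F$ with $0\le\xi_0-v\Lambda'-f\Lambda<\Lambda+r-r_0$. As $K$ is coprime to $F$, there are integers $0\le\sigma'<F$ and $0\le u<K$ with $\sigma'K=f+uF$. Let $\sigma=v+(K-1)\sigma'$, so that $\sigma\Lambda'=v\Lambda'+f\Lambda+ur_0$. Then $\xi=\xi_0+ur$ satisfies $0\le\xi-\sigma\Lambda'<\Lambda+K(r-r_0)$. Since $UK(r-r_0)\le mk^{o(1)}\le\Lambda/2K$, we have
\[\xi+iKr=iKr_0+\xi+iK\rho\tau\in I_{i,\sigma}\qquad\text{for all }0\le i<U.\]
These points share the same $\sigma$ and $c$, and they correspond to a line of slope $\tau-vT\in[0,T)$ in the grid. Two of them therefore have the same color.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n=\lfloor(1-C_1\varepsilon)(6e^\gamma/\pi^2)mk^2L\rfloor$, where $C_1$ is a large absolute constant, and let $N=n/(k-1)$. It suffices to find an $m$-bounded coloring of $[n]$ with no rainbow $k$-term progression.

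Given such a progression's common difference $d\le N$, write $d=sr$ with $s=\gcd(d,\rho)$. If a prime divides both $r$ and $\rho$, then $s$ contains the full power of that prime in $\rho$, which exceeds $\sqrt y$. Hence either $r$ is coprime to $\rho$ or $r\le N/\sqrt y$.

The sets $R(r_0)$ with $r_0=\Lambda_1+v\rho M+c$, where $v\ge0$ and $0\le c<\rho$, partition the integers from $\Lambda_1$ onwards. Call such an $r_0$ \emph{small} if $r_0\le N/\sqrt y$, and \emph{large} if $N/\sqrt y<r_0\le N$ and $\gcd(r_0,\rho)=1$. If $r\ge\Lambda_1$ arises as above, then $r\in R(r_0)$ for some small or large $r_0$.

Split $(0,n]$ into at most $k$ \emph{blocks}, which are intervals with lengths between $B=mk^{61/60}$ and $2B$. A \emph{bin} is the intersection of a block with a residue class modulo $\rho$. We rescale each residue class modulo $\rho$ to a set of consecutive integers, so that bins become intervals. Within the bins, we will place disjoint copies of the intervals from Lemma~\ref{lem:interval}, each with its own colors.

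Let $\kappa_1=(1-2\varepsilon)k$ and $\kappa_2=(1-\varepsilon)k$. Independently for each small or large $r_0$, choose a uniformly random real $\kappa\in[\kappa_1,\kappa_2]$, a uniformly random $c\in\mathbb Z_\rho$ and a fair coin. For each $i\ge1$ with $i\kappa r_0<n$, define $\zeta_i=i\kappa r_0$ if the coin shows heads and $\zeta_i=n-i\kappa r_0$ otherwise. Assign one copy of the interval for $r_0$ to the bin formed by the block containing $\zeta_i$ and the class $c+i$ modulo $\rho$.

We claim that, with high probability, the copies assigned to each bin fit inside it. Conditional on heads, the expected number of points $\zeta_i$ for a given $r_0$ has density
\begin{equation}\label{eq:density}
\sum_{i:\ \kappa_1\le\zeta/(ir_0)\le\kappa_2}\frac1{\varepsilon kir_0}
\end{equation}
at $\zeta\in(0,n)$. We weight this by the length of a copy and sum over $r_0$.

The sum \eqref{eq:density} is $O(1/(kr_0))$. There are at most $N/(M\sqrt y)+\rho$ small $r_0$, and the sum of their reciprocals is $O((\log k)/m)$. Their total contribution is thus
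\[O\Big(\sum_{r_0\text{ small}}\frac{r_0+\Lambda_0}{kr_0}\Big)=O\Big(\frac L{\sqrt y}+\frac\rho k+\frac{\Lambda_0\log k}{km}\Big)=o(1).\]
For large $r_0$, a copy has length at most $(1+O(\varepsilon))2Mr_0/m$. For a given $i$, the $r_0$ that contribute lie in an interval of length $\varepsilon k\zeta/(i\kappa_1\kappa_2)$. If this interval contains a large $r_0$, its length is at least $\varepsilon N/\sqrt y$, which is much greater than $\rho M$. The number of large $r_0$ in it is then at most $(1+o(1))\varphi(\rho)/(\rho M)$ times its length. So the large $r_0$ contribute at most
\[(1+O(\varepsilon))\frac{2\varphi(\rho)}{\rho m}\sum_{i\ge1}\frac{\zeta}{i^2k^2}=(1+O(\varepsilon))\frac{\pi^2e^{-\gamma}\zeta}{3mk^2L}.\]
For tails, the same bounds hold with $n-\zeta$ in place of $\zeta$. On averaging the two, the dependence on $\zeta$ disappears, and the weighted density is at most
\[(1+O(\varepsilon))\frac{\pi^2e^{-\gamma}n}{6mk^2L}+o(1)\le1-2\varepsilon.\]

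Since $c$ is uniform, the expected total length assigned to a bin in a block of length $B'$ is at most $(1-2\varepsilon)B'/\rho$. The bin has at least $B'/\rho-1$ points. As $\kappa r_0>2B$, each $r_0$ contributes at most one copy to the bin, and this has length $O(N)$. Since $B/(\rho N)=k^{1/60-o(1)}$, Chernoff's inequality shows that the bin overflows with probability at most $\exp(-k^{1/60-o(1)})$. There are at most $k\rho$ bins, so the claim follows. Fix an outcome in which all copies fit, and place them.

Now take a progression $x,x+d,\dots,x+(k-1)d$ in $[n]$, with $d=sr$ as above, and suppose that $r\ge\Lambda_1$. Let $r\in R(r_0)$. Since $(k-1)sr-4B\ge s\kappa r_0$, there are $s$ consecutive values of $i$ for which the block containing $\zeta_i$ lies within $[x,x+(k-1)d]$. One of them has $c+i\equiv x\pmod s$. The integers congruent to $x$ modulo $d$ and to $c+i$ modulo $\rho$ then form a residue class modulo $\rho r$, which rescales to a residue class modulo $r$. By Lemma~\ref{lem:interval}(i), the copy in the corresponding bin contains two points of this class with the same color. Both are terms of the progression.

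It remains to complete the coloring so as to deal with $r<\Lambda_1$. In this case, taking every $(\rho/s)$th term and rescaling gives a progression of difference $r$ with at least $\lfloor k/\rho\rfloor$ terms inside one class modulo $\rho$. We work in this rescaled class from now on.

Let $P'=\lceil4\Lambda_1/m\rceil$. A \emph{patch} is an interval of length $2\Lambda_1P'$ consisting of one pair of adjacent intervals of length $\Lambda_1$ for each $v\in\mathbb Z_{P'}$. Each pair has its own palette $\mathbb Z_{P'}$. A point $z$ receives the color $z$ in the first interval and $z-v$ in the second. This coloring is $m$-bounded. A progression of difference $r<\Lambda_1$ that crosses a whole patch repeats a color where it steps from the first to the second interval of the pair with $v\equiv r\pmod{P'}$.

Place a maximal family of disjoint patches on the uncolored points. Cut each remaining uncolored interval into monochromatic intervals of length $m$ and at most one shorter one at the end, always using new colors. A patch has length $o(\Lambda_0)$, so Lemma~\ref{lem:interval}(iii) and maximality show that every interval of length $(UK+4)\Lambda_0$ contains a patch. If $r>mk^{-1/10}$, then our progression spans a length of at least $mk^{4/5}$, so it crosses a patch and is not rainbow.

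Finally, suppose that $r\le mk^{-1/10}$. The class is divided into intervals on each of which the coloring has period $Q=K\rho PP'=k^{1/30+o(1)}$. Any $m$ consecutive points meet at most two strips or patches and at most three of the intervals between them, and so at most ten of these periodic intervals. If $z$ is the first term of the progression, then $z,z+Qr,\dots,z+10Qr$ are eleven of its terms lying among $m$ consecutive points. Two of them lie in the same periodic interval and have the same color. Thus no $k$-term progression in $[n]$ is rainbow.
\end{proof}

\end{document}
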